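# A Complete Family of Rank Bounds for Two-Hop Multi-Flow Networks and its Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a two-hop $K$-unicast linear network with $N$ antennas in each layer achieves its cut-set bound $N$. The answer holds for any number of users, any connectivity and every value of the channel gains. It covers both the degrees of freedom (DoF) of AWGN networks and the capacity of finite-field networks. It comes from a new family of outer bounds, which compare the first hop with the inverse of the second hop on *replicated* networks. The family is complete: $N$ is achieved if and only if no replication shows a rank mismatch. Otherwise, the loss is inverse polynomial in the size of the smallest replication that does. For $K\times K\times K$ networks, $K$ DoF are achievable exactly when the two matrices are Galois conjugate up to scaling. With rational gains, this happens only if amplify-and-forward already removes all interference. Finally, over a fixed prime field, linear codes are optimal up to a constant factor in the loss, whatever the number of antennas.

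## I. Introduction

For networks that carry a single flow, the cut-set bound essentially settles the capacity question. It is exact for linear deterministic networks and within a constant gap for AWGN networks [2]. With several flows, interference usually makes it loose. The $K$-user interference channel, for instance, has only $K/2$ DoF for almost all gains [3], [4].

A layer of relays can change this completely. For almost all gains, the fully connected $2\times2\times2$ network has $2$ DoF [5], and the fully connected $K\times K\times K$ network has $K$ DoF [6]. These results raise a basic question: for which channels can the relays remove interference at no cost?

Shomorony and Avestimehr [1] approached it with a generalized cut-set bound. They answered it for single-antenna networks over $GF(2)$, and for single-antenna AWGN networks with a given topology and almost all gains. Sun, Krishnamurthy and Jafar [7] independently found rank-matching bounds for MIMO nodes, and Kamath and Kim [8] extended the bound of [1] to noisy networks. The two-hop bounds of [1] and [7] depend only on ranks of submatrices of the two hops. Hence they cannot distinguish a fully connected network with small integer gains and nonzero minors from a generic one. To our knowledge, no published converse excludes $K$ DoF for such an AWGN network.

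In this paper, we answer the question for every two-hop linear network with equally many antennas in each layer. We connect copies of the sources to copies of the relays, allowing one relay copy to hear *several copies of the same source*. We show that the first hop and the inverse of the second hop must have equal rank on every such network, and we bound the rate lost when they do not (Theorem 1). We then show that these are the only obstructions, and that they determine the loss up to a polynomial (Theorem 2). No restriction is placed on the coding schemes, and no Diophantine condition is placed on the gains. We do not determine the exact value of a nonzero loss.

As applications, we obtain an explicit criterion for all single-antenna networks, and a polynomial-time criterion for MIMO networks with finite-field or algebraic gains. We also show that over a fixed prime field, linear codes lose at most a constant times what the best code loses (Theorem 3). In general networks, linear codes need not achieve capacity even when the cut-set bound is tight [20].

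Several earlier ideas enter the argument. Replication was used for single-hop channels in [9]. Sumset arguments show that rational gains cost DoF in single-hop channels [10], [11]. Sun [12] found that a cross-ratio decides whether the cut-set bound is tight in a distributed computation problem. Ball and Dixon [13] proved that equivalent linear codes are semilinearly equivalent, which is an exact, one-shot counterpart of Corollary 1 over finite fields. Our converse combines conditional copies, as in [14] and the entropic Balog–Szemerédi–Gowers argument [15], with the submodularity step behind the Kaimanovich–Vershik inequality [16]. Our coding scheme builds on monomial alignment [3], [4] and on the relay re-encoding of [6].

## II. Problem Setup

The network has sources $s_1,\dots,s_K$, relays $u_1,\dots,u_J$ and destinations $d_1,\dots,d_K$. Signals take values in $\mathbb F$, which is a finite field $\mathbb F_q$ or $\mathbb R$. Nodes $s_i$ and $d_i$ have $m_i\ge1$ antennas, $u_j$ has $r_j\ge1$ antennas, and
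$$\textstyle\sum_i m_i=\sum_j r_j=N .$$
When each $s_i$ sends $X_i$ and each $u_j$ sends $U_j$, nodes $u_j$ and $d_i$ receive, respectively,
$$\textstyle\sum_i A_{ji}X_i+Z_j\qquad\text{and}\qquad\sum_j B_{ij}U_j+Z_i' .$$
The blocks $A_{ji}$ and $B_{ij}$ are constant and known to all nodes. They may be zero or rank deficient, and they form $N\times N$ matrices $A$ and $B$. Over $\mathbb F_q$ there is no noise. Over $\mathbb R$ the noise is i.i.d. standard Gaussian and each transmitter has average power at most $P$.

**Definition 1.** A coding scheme of block length $n$ consists of an encoder at each source, causal relaying functions, and a decoder at each destination. The messages are independent and uniform, and $d_i$ wants the message of $s_i$. The sum capacity $C_\Sigma$ is the supremum of the sum rates achievable with vanishing error probability.

No relay hears another relay. Therefore a scheme in which relays process whole blocks can be made causal by pipelining, with no loss of rate.

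**Definition 2.** Let $\ell=\log q$ over $\mathbb F_q$ and $\ell=\frac12\log P$ over $\mathbb R$. We set $D=C_\Sigma/\ell$ over $\mathbb F_q$ and $D=\lim_{P\to\infty}C_\Sigma/\ell$ over $\mathbb R$. In the latter case, upper bounds on $D$ refer to the $\limsup$ and lower bounds to the $\liminf$. The *loss* is $N-D$.

The cut-set bound gives $D\le\min(\operatorname{rank}A,\operatorname{rank}B)$, so $D\le N-1$ unless both matrices are invertible. From now on we assume that they are, and we write
$$\tilde A=B^{-1},$$
with blocks $\tilde A_{ji}$ of the same shapes as the $A_{ji}$. To deliver $\tilde X_i$ to each $d_i$, relay $u_j$ must send $\sum_i\tilde A_{ji}\tilde X_i$. The letter $G$ will stand for either $A$ or $\tilde A$.

## III. A Complete Family of Rank Bounds

**Definition 3.** A *test* $T$ consists of finitely many source copies $a$ with types $i(a)\le K$, finitely many relay copies $b$ with types $j(b)\le J$, and integer weights $T_{ba}$. Let $G[T]$ be the block matrix whose $(b,a)$ block is $T_{ba}G_{j(b)i(a)}$. The test *separates the hops* if $\operatorname{rank}A[T]\ne\operatorname{rank}\tilde A[T]$.

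We often view a test as the linear system $G[T]x=0$. It has an unknown $x_a\in\mathbb F^{m_{i(a)}}$ for each source copy and a vector equation for each relay copy. The test separates the hops exactly when the two solution spaces have different dimensions.

**Definition 4.** Let $T^{ji}$ be the submatrix of $(T_{ba})$ with rows of type $j$ and columns of type $i$. A test is *regular* if its weights are $0$ or $1$ and the nonzero columns of each $T^{ji}$ are linearly independent over $\mathbb F$. If it has $s$ source copies and relay copy $b$ hears $k_b$ of them, its *cost* is
$$\textstyle w(T)=s+7\sum_b k_b^2 .$$
Let $\tau$ be the least cost of a regular test that separates the hops, with $\tau=\infty$ if there is none.

**Theorem 1.** *For every nonempty regular test $T$,*
$$D\le N-\frac{\bigl|\operatorname{rank}A[T]-\operatorname{rank}\tilde A[T]\bigr|}{w(T)} .$$

**Theorem 2.** *There are constants $c,\gamma>0$, depending only on $N$ and not on the field or the gains, such that*
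$$\tau^{-1}\le N-D\le c\,\tau^{-\gamma}.$$
*Moreover, $D=N$ if and only if $\operatorname{rank}A[T]=\operatorname{rank}\tilde A[T]$ for every test $T$.*

**Remark 1.** Take at most one copy of each node and all weights equal to $1$. Then $G[T]$ is a submatrix of $G$. By the relation between complementary submatrices of $B$ and $B^{-1}$, these are the mismatches detected in [1] and [7]. For them, those papers have the better constant $1$ in place of $w(T)$.

**Remark 2.** Theorem 1 does not need the independence condition on $T^{ji}$ if the blocks $G_{jk}$, $k\ne i$, together have rank $r_j$ for both choices of $G$. In particular, it holds for all $0/1$ tests when $A$ and $\tilde A$ are single-antenna matrices with no zero entries and $K\ge2$.

**Remark 3.** A complex AWGN network is a real one with twice as many antennas, and all test ranks simply double. So the criterion for $D=N$ also holds for complex gains.

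To see why such a bound should hold, suppose that the relays convert $AX$ into $\tilde A\tilde X$ with no loss. A relay sees only the sum of its incoming signals, so its operation must be nearly additive wherever those signals overlap. An additive rule remains valid when the relay hears several copies of one source. It then converts $A[T]X$ into $\tilde A[T]\tilde X$, which is impossible if the second matrix has larger rank. A relay may act nonlinearly on the part of a signal that it receives free of interference. Regularity ensures that this part can be recovered for each copy separately.

**Example 1.** Consider the real $2\times2\times2$ network with
$$A=\begin{bmatrix}1&1\\1&2\end{bmatrix},\qquad B=\begin{bmatrix}3&-1\\-1&1\end{bmatrix},\qquad \tilde A=\frac12\begin{bmatrix}1&1\\1&3\end{bmatrix}.$$
All minors are nonzero, so the bounds of [1], [7] give only $D\le2$. Take a copy $x$ of $s_2$ and copies $y,y'$ of $s_1$. Let two copies of $u_1$ hear $\{x,y\}$ and $\{x,y'\}$, and let one copy of $u_2$ hear all three. Up to scaling,
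$$G[T]=\begin{bmatrix}1&1&0\\1&0&1\\ \alpha&1&1\end{bmatrix},$$
with $\alpha=2$ for $A$ and $\alpha=3$ for $\tilde A$. The determinant is $\alpha-2$. By Theorem 1 and Remark 2, $D\le 2-1/122$.

### Proof of Theorem 1

Fix a scheme of block length $n$ and sum rate $(N-\Delta)\ell$. A *signal* is a random matrix with $n$ columns, which over $\mathbb R$ has power $O(P)$. Write $h(\cdot)=H(\cdot)/(n\ell)$, where over $\mathbb R$ every variable is first rounded down entrywise. We omit terms that vanish when the error probability tends to $0$ and $n\to\infty$, and then $P\to\infty$.

Besides the Shannon inequalities, we use two facts. First, $h(M\xi\mid\xi)=0$ for a fixed matrix $M$, since rounding leaves only $2^{O(n)}$ possibilities. Second, a signal with $m$ rows has $h\le m$. By completing a basis of the rows of $M$ to an invertible matrix, we see that for a signal $\xi$ with $m$ rows,
$$h(\xi\mid\theta)\ge m-\delta\quad\Longrightarrow\quad \operatorname{rank}M-\delta\le h(M\xi\mid\theta)\le\operatorname{rank}M. \tag{1}$$

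We use the scheme only through the following lemma, proved in the appendix. Essentially, $X_i$ is the codeword of $s_i$ and $\tilde X_i$ is the noiseless signal at $d_i$.

**Lemma 1.** *There are discrete signals $X_i,\tilde X_i$ with $m_i$ rows each such that, with $W_i=(X_i,\tilde X_i)$,*

- *(a) $h(W_i)\le m_i$ for each $i$;*
- *(b) $h(X)\ge N-\Delta$ and $h(\tilde X)\ge N-\Delta$;*
- *(c) $h\bigl((AX)_j,(\tilde A\tilde X)_j\bigr)\le r_j+\Delta$ for each $j$.*

These properties are symmetric in $(A,X)$ and $(\tilde A,\tilde X)$. It therefore suffices to bound $\operatorname{rank}\tilde A[T]-\operatorname{rank}A[T]$.

Let $W^0$ be distributed as $W=(W_1,\dots,W_K)$, and let $W_{-i}$ denote all components but the $i$th. For each source copy $a$ of type $i$, draw $W_a=(X_a,\tilde X_a)$ from the law of $W_i$ given $W_{-i}=W^0_{-i}$. The draws are independent given $W^0$. Substituting $W_a$ for $W^0_i$ leaves the law of $W^0$ unchanged. By (a) and (b),
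$$h(X_a\mid W^0)\ge h(X)-h(W_{-i})\ge m_i-\Delta,\qquad h(\tilde X_a\mid W^0)\ge m_i-\Delta. \tag{2}$$

Thus the entropy of $X^0$ together with $t$ of the $X_a$ is within $(t+1)\Delta$ of their total number of rows. By (a), the $K$ components of $W^0$ and those $t$ pairs $W_a$ then have total correlation at most $(t+1)\Delta$. Here total correlation is the sum of the entropies minus the joint entropy. By data processing, the same bound holds for functions of disjoint groups of these variables.

Let $Q_{ji}$ be a matrix of full row rank $\rho_{ji}\geq 0$ whose kernel is $\sum_{k\ne i}\operatorname{im}A_{jk}$. It extracts what $u_j$ receives from $s_i$ free of interference. Each block row of $A$ is onto, so $Q_{ji}A_{ji}$ also has rank $\rho_{ji}$.

**Lemma 2.** *Fix $j$ and source copies $1,\dots,k$, with $k\geq1$. Let*
$$S_a=\bigl(A_{j\,i(a)}X_a,\ \tilde A_{j\,i(a)}\tilde X_a\bigr),\qquad z_a=Q_{j\,i(a)}A_{j\,i(a)}X_a,$$
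*and let $(Y,\tilde Y)=S_1+\dots+S_k$. Then $h(\tilde Y\mid Y,z_1,\dots,z_k,W^0)\le7k^2\Delta$.*

*Proof.* Put $\Sigma_0=((AX^0)_j,(\tilde A\tilde X^0)_j)$, $\Sigma_t=\Sigma_{t-1}+S_t$, $z^t=(z_1,\dots,z_t)$ and $\rho_t=\rho_{j\,i(t)}$.

Fix $t$ and let $i=i(t)$. Let $\Theta$ be the contribution of $W^0_{-i}$ to $\Sigma_0$, and let $\Psi=\Sigma_{t-1}-\Theta$. Consider the two tuples
$$(\Theta+S_t,\ \Psi,\ z^{t-1})\qquad\text{and}\qquad(\Sigma_{t-1},\ S_t,\ z^{t-1}).$$
Each determines $(\Sigma_t,z^t)$. For the first tuple this holds because $Q_{ji}$ annihilates the first component of $\Theta$. Together they determine $(\Theta,\Psi,z^{t-1},S_t)$. By submodularity,
$$h(\Sigma_t,z^t)+h(\Theta,\Psi,z^{t-1},S_t)\le h(\Theta+S_t)+h(\Psi,z^{t-1})+h(\Sigma_{t-1},z^{t-1})+h(S_t).$$

The variables $\Theta$, $(\Psi,z^{t-1})$ and $S_t$ are functions of the disjoint groups $W^0_{-i}$, $(W^0_i,W_1,\dots,W_{t-1})$ and $W_t$, respectively. Hence
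$$h(\Sigma_t,z^t)-h(\Sigma_{t-1},z^{t-1})\le h(\Theta+S_t)-h(\Theta)+(t+1)\Delta .$$
Now $\Theta+S_t$ has the law of $\Sigma_0$, so its entropy is at most $r_j+\Delta$ by (c). By (1) and (b), $h(\Theta)\ge r_j-\rho_t-\Delta$. The increment is therefore at most $\rho_t+(t+3)\Delta$, and
$$\textstyle h(\Sigma_k,z^k)\le r_j+\sum_t\rho_t+\bigl(1+3k+\tfrac12k(k+1)\bigr)\Delta .$$

The first component of $\Sigma_k$, together with $z^k$, is a linear image of $(X^0,X_1,\dots,X_k)$ of rank $r_j+\sum_t\rho_t$. By (1), its entropy is at least this rank minus $(k+1)\Delta$. So the second component of $\Sigma_k$, given the first and $z^k$, has entropy at most $\frac12(k^2+9k+4)\Delta\le7k^2\Delta$. Conditioning also on $W^0$ lets us subtract $\Sigma_0$. ∎

Let $\mathbf X$ and $\tilde{\mathbf X}$ stack the signals of all $s$ source copies of $T$. Applying $Q_{ji}$ to a type-$j$ block $b$ of $A[T]\mathbf X$ gives $\sum_{a:\,i(a)=i}T_{ba}z_a$. By regularity, each $z_a$ that occurs in these sums is a fixed linear function of $A[T]\mathbf X$. (In the situation of Remark 2, $z_a$ is empty.) Applying Lemma 2 to each relay copy gives
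$$\textstyle h\bigl(\tilde A[T]\tilde{\mathbf X}\mid A[T]\mathbf X,W^0\bigr)\le7\sum_bk_b^2\,\Delta .$$
By (1) and (2),
$$\textstyle\operatorname{rank}\tilde A[T]-s\Delta\le h\bigl(\tilde A[T]\tilde{\mathbf X}\mid W^0\bigr)\le\operatorname{rank}A[T]+7\sum_bk_b^2\,\Delta .$$
Letting the rate approach capacity, and then $P\to\infty$, proves Theorem 1. ∎

### Proof of Theorem 2

The *size* of a test is its number of copies plus the total bit length of its weights. The next lemma, proved in the appendix, shows that regular tests lose little generality.

**Lemma 3.** *If a test of size $\sigma$ separates the hops, then $\tau\le(N\sigma)^{c_0}$, where $c_0$ is an absolute constant.*

The inequality $\tau^{-1}\le N-D$ follows from Theorem 1. We will show that for some $c_1=c_1(N)$ and every $k_0\ge2$,
$$\text{no test of size}\le k_0^{c_1}\text{ separates the hops}\ \Longrightarrow\ D\ge N-O\!\left(\frac{\log k_0}{k_0}\right), \tag{3}$$
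with an implied constant depending only on $N$. By Lemma 3, we may take $k_0$ to be a fixed positive power of $\tau$ when $\tau$ is large, and arbitrary when $\tau=\infty$. For bounded $\tau$ the upper bound on the loss is trivial. Thus (3) and Lemma 3 give both statements of the theorem.

**Digits.** Call an integer polynomial in $N^2$ variables *$k$-small* if it has degree at most $k$ and the absolute values of its coefficients sum to at most $(2N)^k$. Let $E_k\subset\mathbb F$ be the set of values of $k$-small polynomials at the entries of $A$. Since $1\le\log_2|E_k|\le(k+1)^{O(1)}$, some $1\le k\le k_0$ satisfies
$$\frac{\log|E_{k+1}|}{\log|E_k|}\le1+O\!\left(\frac{\log k_0}{k_0}\right). \tag{4}$$
Fix this $k$. The *digits* of $s_i$ are the vectors $v_i\in E_k^{m_i}$. The digits of $u_j$ are the vectors $y=\sum_iA_{ji}v_i$, whose entries lie in $E_{k+1}$.

**Labelings.** Form a test $T$ with one unknown $x_e$ of type $i$ for each pair $e$ consisting of an antenna of $s_i$ and a monomial of degree at most $k$. For a vector $f$ of $m_i$ polynomials with coefficients $f_e$, put $x(f)=\sum_ef_ex_e$. Consider any two tuples $(f_i)$ and $(f_i')$ of vectors of $k$-small polynomials whose values give the same digit at $u_j$. For each such pair, impose
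$$\textstyle\sum_iG_{ji}\,x(f_i-f_i')=0 .$$
For each $j$, keep only a maximal subfamily of these equations whose weight vectors are independent over $\mathbb F$. The solution space $\mathcal H_G$ is unchanged, and $T$ has size $k_0^{O(1)}$.

Let $x\in\mathcal H_G$. Since $G$ is invertible, $x(f)$ depends only on the value $v$ of $f$, and we write it as $x(v)$. Likewise, $\sum_iG_{ji}x(v_i)$ depends only on the relay digit $y=\sum_iA_{ji}v_i$, and we write it as $x(y)$. Thus every solution labels all digits in a way that is compatible with $G$. Evaluation of polynomials at the entries of $A$ is a solution in $\mathcal H_A$, and it labels each digit by itself.

For a set $\Pi$ of pairs of digits of one node, define
$$V_G(\Pi)=\operatorname{span}\{x(v)-x(v'):x\in\mathcal H_G,\ (v,v')\in\Pi\}.$$
Then $V_A(\Pi)$ contains $v-v'$ for every $(v,v')\in\Pi$. We claim that for digits of a source $s_i$,
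$$\dim V_{\tilde A}(\Pi)=\dim V_A(\Pi). \tag{5}$$
Some subset of at most $2N$ pairs spans both spaces, so we may assume $|\Pi|\le2N$. The space $V_G(\Pi)$ is the image of the map on $\mathcal H_G^{\Pi}$ that sends one solution per pair to the sum of the label differences. The kernel of this map is the solution space of a test. That test consists of $|\Pi|$ disjoint copies of $T$, and $J$ equations stating that each $G_{ji}$ annihilates the sum. It has size $k_0^{O(1)}$, so for suitable $c_1$ neither it nor $T$ separates the hops. This proves (5).

**Counting.** Take $G=A$ for relay digits and $G=\tilde A$ for source digits. For two digit sequences $\mathbf v,\mathbf v'$ of length $L$, let $V(\mathbf v,\mathbf v')=V_G(\{(v_l,v'_l):l\le L\})$. Only finitely many subspaces arise in this way, independently of $L$. For every $\mathbf v$ and every subspace $V$,
$$\#\{\mathbf v':V(\mathbf v,\mathbf v')=V\}\le|E_{k+1}|^{L\dim V}. \tag{6}$$
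Indeed, let $\Pi$ be the set of all pairs whose label differences always lie in $V$. Then $\dim V_A(\Pi)\le\dim V$, by (5) in the case of source digits. Each $v'_l$ lies in $v_l+V_A(\Pi)$, and a point of this coset is determined by $\dim V_A(\Pi)$ suitable coordinates. This gives (6). It also shows that $V(\mathbf v,\mathbf v')\ne\{0\}$ when $\mathbf v'\ne\mathbf v$.

**The scheme.** Choose independent random solutions $x_1,\dots,x_L\in\mathcal H_A$ and $\tilde x_1,\dots,\tilde x_L\in\mathcal H_{\tilde A}$. Source $s_i$ picks a uniform digit sequence $\mathbf v_i$ and sends $\sum_lx_l(v_{i,l})$. Ignoring noise, $u_j$ receives $\sum_lx_l(y_{j,l})$, where $y_{j,l}=\sum_iA_{ji}v_{i,l}$. It decodes $\mathbf y_j$ and sends
$$\textstyle\sum_l\tilde x_l(y_{j,l})=\sum_i\tilde A_{ji}\sum_l\tilde x_l(v_{i,l}).$$
Since $B\tilde A=I$, destination $d_i$ receives $\sum_l\tilde x_l(v_{i,l})$ with no interference, and decodes $\mathbf v_i$.

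Over $\mathbb F_q$, take the solutions uniformly at random. Send the same digits $n=\lceil\log_q(L|E_{k+1}|^L)\rceil$ times, with fresh solutions each time. The received signals of two sequences differ by a uniform element of $V^n$, where $V=V(\mathbf v,\mathbf v')$. They coincide with probability $q^{-n\dim V}$. By (6), the average error probability is $O(1/L)$, so some choice of solutions is reliable.

Over $\mathbb R$, take the solutions to be standard Gaussian in fixed bases, and use the channel once. The difference of two noiseless received signals is Gaussian with support $V$. Its covariance dominates the sum of the covariances over the distinct pairs $(v_l,v_l')$. There are finitely many sets of pairs, so its nonzero eigenvalues are bounded below independently of $L$. Hence the difference has norm at most $\eta$ with probability at most $(c'\eta)^{\dim V}$, where $c'$ does not depend on $L$.

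Take $\eta=1/(L|E_{k+1}|^L)$. By (6), the probability that some competing signal lies within $\eta$ of the true one is $O(1/L)$. By Markov's inequality, we can fix solutions for which this remains true on average over the digits and all signals have norm $O(L)$. Scale all signals by $L/\eta$. Nearest-neighbor decoding then fails with probability $o(1)$, and the power needed satisfies $\frac12\log P=L\log|E_{k+1}|+O(\log L)$. By Fano's inequality, independent outer codes for the resulting memoryless channels achieve the rates $(1-o(1))Lm_i\log|E_k|$. For each large $P$, we use the largest admissible $L$.

In both cases, $D\ge N\log|E_k|/\log|E_{k+1}|$. Together with (4), this proves (3). ∎

## IV. Applications of the Bound

We first make the criterion of Theorem 2 explicit for single-antenna networks and for algebraic gains. We then use Lemma 2 to compare linear and nonlinear codes.

### A. Single-Antenna Networks with Arbitrary Gains

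Let $J=K$ and $m_i=r_j=1$. Suppose that $A$ and $\tilde A$ have their zeros in the same positions. Their nonzero entries then define one bipartite graph on the sources and relays. Fix a spanning tree in each connected component, and scale the rows and columns of each matrix so that all tree entries equal $1$.

We say that $A$ and $\tilde A$ are *Galois conjugate up to scaling* if, in each component, the remaining entries of the two matrices satisfy the same polynomial equations with integer coefficients. Equivalently, the entrywise correspondence extends to an isomorphism of the fields that they generate. Over $\mathbb F_q$, such an isomorphism is a power of the Frobenius map.

**Corollary 1.** *A $K\times K\times K$ network, AWGN or finite-field, has $D=K$ if and only if $A$ and $B^{-1}$ have the same zero pattern and are Galois conjugate up to scaling.*

*Proof.* Test ranks are additive over components and are preserved by scalings and field isomorphisms. Theorem 2 thus gives sufficiency.

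Conversely, suppose that no test separates the hops. Tests with a single link show that the zero patterns agree. Fix a component, with non-tree entries $\mathbf g$, and an integer polynomial $f$. Starting from one unknown $x$, we can define further unknowns by three kinds of equations.

- For two tree edges $(j,i)$ and $(j,k)$, the equation $G_{ji}x'-G_{jk}x''=0$ copies a value from type $i$ to type $k$. Repeating this moves a value to any type in the component.
- If $(j,i)$ is a non-tree edge and $(j,k)$ is a tree edge, the same equation multiplies a value by $G_{ji}$.
- An equation among unknowns of one type, along a tree edge, forms any integer linear combination.

In this way we compute $f(\mathbf g)x$, and we add a last equation setting it to zero. The solution space has dimension $1$ if $f(\mathbf g)=0$ and dimension $0$ otherwise. So $f$ vanishes for $A$ exactly when it vanishes for $\tilde A$. ∎

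For example, suppose that the entries of $A$ are algebraically independent over $\mathbb Q$, and that the same is true of $B$. Then it is also true of $B^{-1}$, so $D=K$. This recovers the constant-gain theorem of [6] under an explicit condition.

For a fully connected real network with $K=2$, only the cross-ratios $A_{11}A_{22}/(A_{12}A_{21})$ and $B_{11}B_{22}/(B_{12}B_{21})$ matter. The network has $2$ DoF exactly when both are transcendental or they have the same minimal polynomial. The pairs $(\pi,e)$ and $(\sqrt2,-\sqrt2)$ give $2$ DoF, whereas $(\sqrt2,\sqrt3)$ and $(\pi,2)$ do not.

### B. MIMO Networks with Finite-Field or Algebraic Gains

Let $\mathbb E$ be $\mathbb F_q$ in the finite-field case. In the AWGN case, suppose that the gains are algebraic and let $\mathbb E$ be a real number field containing them. Let $\mathbb E_0$ be the prime field of $\mathbb E$.

**Corollary 2.** *We have $D=N$ if and only if there are $\mathbb E_0$-linear bijections $g_i$ of $\mathbb E^{m_i}$ and $f_j$ of $\mathbb E^{r_j}$ with*
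$$f_jA_{ji}=\tilde A_{ji}g_i\qquad\text{for all }i,j .$$

*Proof.* Such maps identify the two solution spaces of any test over $\mathbb E$, so no test separates the hops.

For the converse, regard $A$ and $\tilde A$ as representations over $\mathbb E_0$ of the quiver with an arrow from each source to each relay. Auslander's theorem [18] states that finite-dimensional modules $M,M'$ over a finite-dimensional algebra are isomorphic if $\dim\operatorname{Hom}(R,M)=\dim\operatorname{Hom}(R,M')$ for all finite-dimensional $R$.

Every representation $R$ is the direct sum of one generated by its source spaces and one supported on the relays. For the first summand, $\operatorname{Hom}(R,G)$ is the solution space of a test. Its unknowns are the images of bases of the source spaces, and its equations are their linear relations in the relay spaces. For the second summand, the dimension depends only on the $r_j$. So if no test separates the hops, the two representations are isomorphic. ∎

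The condition is an instance of module isomorphism. Given a multiplication table for $\mathbb E$, it can be decided in polynomial time [19]. Over $\mathbb F_q$, it yields a zero-error scheme without block coding, in which $u_j$ applies $f_j$ and $d_i$ inverts $g_i$. This extends the $GF(2)$ criterion of [1] to all finite fields and to MIMO nodes.

For rational gains, $\mathbb E=\mathbb E_0$ and the $f_j$ are ordinary matrices. Hence *either memoryless amplify-and-forward achieves $N$ DoF, or no scheme does*. For single-antenna networks with $K\ge2$, amplify-and-forward can do so only on a proper algebraic subset of the gains. Networks with $D<K$ are therefore dense, although they form a set of measure zero.

### C. Near-Optimality of Linear Codes

Let $\mathbb F=\mathbb F_p$ with $p$ prime. This includes the linear deterministic model of [2]. It also includes networks over $\mathbb F_q$, viewed over the prime field with more antennas. Let $D_{\rm lin}$ be the supremum of the normalized sum rates of zero-error schemes whose codebooks are subspaces and whose relays apply linear maps to blocks.

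**Theorem 3.** *There is a constant $c$, depending only on $p$, $K$ and $J$, such that*
$$N-D\le N-D_{\rm lin}\le c\,(N-D).$$

The proof uses Marton's conjecture, proved by Gowers, Green, Manners and Tao. For independent $\xi,\xi'$, let $d(\xi;\xi')=H(\xi-\xi')-\frac12H(\xi)-\frac12H(\xi')$. This quantity is symmetric and satisfies the triangle inequality. By [17, Theorem 1.3], for any $\xi,\xi'$ in a finite vector space over $\mathbb F_p$, some subspace $\Gamma$ satisfies
$$d(\xi;\mathsf u_\Gamma)=O\bigl(p^3d(\xi;\xi')\bigr), \tag{7}$$
where $\mathsf u_\Gamma$ is uniform on $\Gamma$.

*Proof of Theorem 3.* Take a sequence of schemes with sum rates approaching capacity. Entropies are now in base $p$, dimensions refer to blocks of length $n$, and $O(\cdot)$ depends only on $p,K,J$. In Lemmas 1 and 2 the only omitted terms come from Fano's inequality. So all slack terms there are $O(\delta)$, for some $\delta\ge1$ with $\delta/n\to N-D$.

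**Step 1: a linear map at each relay.** Draw two copies of each source, and apply Lemma 2 to all $2K$ copies at each relay. By (2) and Markov's inequality, we can fix a value of $W^0$ with the following properties. We have independent pairs $(X_i,\tilde X_i)$, and an independent primed family with the same law. They satisfy $H(X_i),H(\tilde X_i)\ge m_in-O(\delta)$. For each $j$,
$$H(\tilde Y+\tilde Y'\mid Y+Y',z,z')=O(\delta),$$
where $\omega=(Y,\tilde Y)=((AX)_j,(\tilde A\tilde X)_j)$ and $z=(Q_{ji}Y)_{i\le K}$.

Given $z$, the block $Y$ lies in a coset of $\bigcap_i\ker Q_{ji}$. Let $\kappa$ be the dimension of this space. Then
$$\kappa-O(\delta)\le H(Y\mid z)\le H(\omega\mid z)\le H(\omega+\omega'\mid z,z')\le\kappa+O(\delta).$$
Writing $\omega_z$ for $\omega$ conditioned on $z$, the average of $d(\omega_z;-\omega_{z'})$ is thus $O(\delta)$. Fix a value $z'$ for which the average over $z$ is $O(\delta)$. By (7) and the triangle inequality, there is a subspace $\Gamma$ for which $d(\omega_z;\mathsf u_\Gamma)$ has average $O(\delta)$.

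For any $\xi$,
$$d(\xi;\mathsf u_\Gamma)=H(\xi\bmod\Gamma)+\tfrac12\bigl(\dim\Gamma-H(\xi)\bigr)\ge\tfrac12H(\xi\bmod\Gamma).$$
Hence $H(\omega\bmod\Gamma\mid z)=O(\delta)$ and $\dim\Gamma\le\kappa+O(\delta)$. The projection of $\Gamma$ on the first component has dimension at least $H(Y\mid z)-O(\delta)\geq\kappa-O(\delta)$. So $\Gamma$ contains, with codimension $O(\delta)$, the graph of a linear map $\lambda_j$ defined on that projection. Extend $\lambda_j$ linearly to all blocks. Then $H(\tilde Y-\lambda_jY\mid z)=O(\delta)$. Conditioning on the other sources gives
$$H(\xi_{ji}\mid q_{ji}X_i)=O(\delta),\qquad \xi_{ji}=\tilde A_{ji}\tilde X_i-\lambda_jA_{ji}X_i,\quad q_{ji}=Q_{ji}A_{ji}. \tag{8}$$

**Step 2: removing the interference.** Fix $i$ and drop it from $X_i,m_i,\xi_{ji},q_{ji}$. Let $\mathcal U=\bigoplus_j\mathcal U_j$ be the space of blocks sent by the relays. Let $\mathcal G\subset\mathcal U$ consist of the blocks that reach only $d_i$, and let $\pi:\mathcal U\to\mathcal U/\mathcal G$ be the quotient map. Put $\Lambda x=(\lambda_jA_{ji}x)_j$. The vector
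$$\textstyle\Xi=(\tilde A_{ji}\tilde X_i)_j=\Lambda X+\sum_j\xi_j$$
lies in $\mathcal G$ and has entropy at least $mn-O(\delta)$.

The maps $q_1,\dots,q_J$ are jointly onto, because $A$ is invertible and $q_jx_i=Q_{ji}(Ax)_j$. Choose linear right inverses $e_j$ of the $q_j$ with $q_le_j=0$ for $l\ne j$. Since $X$ is nearly uniform, any linear maps $M,M'$ satisfy
$$\operatorname{rank}\bigl(M|_{\ker M'}\bigr)\le H(MX\mid M'X)+O(\delta).$$
Apply this to $\pi\Lambda X=-\sum_j\pi\xi_j$, using (8). We find that $\pi\Lambda$ has rank $O(\delta)$ on $\bigcap_j\ker q_j$. We also find that $\pi\Lambda e_j$ has rank $O(\delta)$ modulo $\pi\mathcal U_j$. So there are linear maps $\theta_j$ into $\mathcal U_j$ with $\operatorname{rank}\pi(\Lambda e_j+\theta_j)=O(\delta)$. Consequently,
$$\textstyle\Phi_0=\Lambda+\sum_j\theta_jq_j\qquad\text{satisfies}\qquad\operatorname{rank}\pi\Phi_0=O(\delta).$$

Let $\xi_j'=\xi_j-\theta_jq_jX$, so that $\Xi=\Phi_0X+\sum_j\xi_j'$. By (8), $\pi\xi_j'$ has entropy $O(\delta)$ given $q_jX$. It also has entropy $O(\delta)$ given $(q_lX)_{l\ne j}$, because $\sum_l\pi\xi'_l=-\pi\Phi_0X$ has entropy $O(\delta)$. These two conditioning variables have mutual information $O(\delta)$. Hence $H(\pi\xi'_j)=O(\delta)$. Equivalently, $\xi_j'$ has entropy $O(\delta)$ modulo $\mathcal S_j=\mathcal U_j\cap\mathcal G$.

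**Step 3: restoring the rank.** For $I\subseteq\{1,\dots,J\}$, let $\mathcal S_I=\sum_{j\in I}\mathcal S_j$ and
$$\mathcal N_I=\{x:\ \Phi_0x\in\mathcal S_I,\ \ q_jx=0\text{ for all }j\notin I\}.$$
By Step 2 and (8), $\Xi\bmod\mathcal S_I$ has entropy $O(\delta)$ given $X\bmod\mathcal N_I$. Since $H(\Xi)\ge mn-O(\delta)$, it follows that $\dim\mathcal N_I\le\dim\mathcal S_I+O(\delta)$.

Choose independent uniformly random linear maps $\theta_j'$ into $\mathcal S_j$, and let $\Phi=\Phi_0+\sum_j\theta_j'q_j$. Fix $x$ and put $I=\{j:q_jx\ne0\}$. Then $\sum_j\theta'_jq_jx$ is uniform on $\mathcal S_I$. So $\Phi x=0$ has probability $p^{-\dim\mathcal S_I}$ if $x\in\mathcal N_I$, and probability zero otherwise. The expected size of $\ker\Phi$ is at most
$$\textstyle\sum_Ip^{\dim\mathcal N_I-\dim\mathcal S_I}=p^{O(\delta)}.$$
Fix a choice with $\dim\ker\Phi=O(\delta)$. Note that $\pi\Phi=\pi\Phi_0$.

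**Step 4: the code.** Restore the index $i$, and let $u_j$ apply $\lambda_j+\sum_i(\theta_{ji}+\theta_{ji}')Q_{ji}$. Since $Q_{jk}A_{ji}=0$ for $k\ne i$, a block $x$ from $s_i$ contributes exactly $\Phi_ix$ to the relay outputs. Let the codebook of $s_i$ be a complement of $\ker\Phi_i$ in $\ker\pi_i\Phi_i$. It has dimension $m_in-O(\delta)$. Its codewords reach only $d_i$, and they do so injectively. Thus $D_{\rm lin}\ge N-O(\delta/n)$, and we let $n\to\infty$. ∎

## Appendix

**Proof of Lemma 1.** Let $X_i$ be the block sent by $s_i$, let $U$ be the block sent by the relays, and put $\tilde X=BU$. Over $\mathbb R$, if $Z$ is standard Gaussian and independent of $(\theta,\xi)$, then
$$I\bigl(\theta;M\xi+Z\mid\lfloor\xi\rfloor\bigr)=O(n) \tag{9}$$
for any fixed $M$. This holds because, given $\lfloor\xi\rfloor$, each entry of $M\xi$ lies in an interval of bounded length. Over $\mathbb F_q$ the corresponding term is zero.

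All messages can be decoded from $AX+Z$, so Fano's inequality and (9) give $h(X)\ge N-\Delta$. The $i$th message determines $X_i$ and can be decoded from $\tilde X_i+Z_i'$. In the same way, this gives $h(X_i\mid\tilde X_i)=0$. Thus $h(W_i)=h(\tilde X_i)\le m_i$ and $h(\tilde X)\ge h(X)$, which proves (a) and (b).

Finally, $U_j=(\tilde A\tilde X)_j$ is a function of $(AX)_j+Z_j$. By (9),
$$h\bigl(U_j\mid(AX)_j\bigr)\le h(U_j\mid X)\le h(W)-h(X)\le\Delta,$$
which proves (c). Over $\mathbb R$, we now replace $X$ and $\tilde X$ by their roundings. This makes $W$ discrete and changes each entropy in (a)–(c) by only $O(n)$ before normalization. ∎

**Proof of Lemma 3.** We may assume that $\operatorname{rank}A_{ji}=\operatorname{rank}\tilde A_{ji}$ for all $i,j$, since otherwise a single link gives $\tau\le8$. We modify the given test in two steps. Each step changes the dimensions of the two solution spaces by the same amount and keeps the size polynomial in $N\sigma$.

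*Step 1: independent columns.* Replace each unknown $x_a$ by unknowns $x_k^{a,j}$ of type $k$, for $j\le J$ and $k\le K$. Impose

- (i) $\sum_kG_{lk}x_k^{a,j}=0$, for all $a$ and all $l\ne j$;
- (ii) the original equations, with $x_a=\sum_jx^{a,j}_{i(a)}$.

Since $G$ is invertible, each vector of $\mathbb F^N$ is uniquely a sum $\sum_jx^{a,j}$ of solutions of (i). So the dimension grows by $\sum_a(N-m_{i(a)})$ for both choices of $G$.

Let $\mathcal C_{ij}$ be the class of unknowns $x_i^{a,j}$ as $a$ varies. Let $M$ be the matrix of weights with which this class enters the type-$j$ equations (ii). Choose a maximal set of columns of $M$ that are independent over $\mathbb F$. Their unit vectors, together with a basis of $\ker M$, form a basis. By Cramer's rule, the kernel vectors can be taken to have signed minors of $M$ as their nonzero entries. These have polynomial bit length.

Change variables within each class to this basis, and replace all weights that vanish in $\mathbb F$ by $0$. The nonzero columns of $M$ are now independent. Among the type-$i$ unknowns, each class $\mathcal C_{il}$ with $l\ne j$ enters its own group of type-$j$ equations (i) through an invertible matrix. The class $\mathcal C_{ij}$ does not enter those equations. Hence the nonzero columns of $T^{ji}$ are independent.

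*Step 2: weights $0$ and $1$.* Suppose that an unknown $x$ of type $i$ occurs in equations of type $j$. Add new unknowns $y,y',x'$ of type $i$, with the type-$j$ equations
$$G_{ji}(x+y)=0,\qquad G_{ji}(x+y')=0,\qquad G_{ji}(y+y'+x')=0 .$$
Then $G_{ji}y=-G_{ji}x$ and $G_{ji}x'=2G_{ji}x$. Repeating this with $x'$, we obtain distinct unknowns representing $\pm2^tG_{ji}x$ for all the $t$ needed. Using binary expansions, rewrite every weighted term as a sum of distinct such unknowns.

Each new unknown adds $\dim\ker G_{ji}$ to the dimension, which is the same for $A$ and $\tilde A$. It has a zero column in $T^{li}$ for $l\ne j$. Consider a kernel vector of the new $T^{ji}$ supported on its nonzero columns. The added equations force each new coordinate to be the intended multiple of an old one. The rewritten equations then place the old coordinates in the kernel of the previous $T^{ji}$, so all coordinates vanish.

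The resulting test is therefore regular. It separates the hops, and its cost is polynomial in $N\sigma$. ∎
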